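\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\uX{\underline X}
\def\uA{\underline A}
\def\ua{\underline a}
\def\CX{\mathbb C\langle\underline X\rangle}
\def\Mk{\mathbb M_k}
\def\tr{\operatorname{tr}}
\def\bP{\mathbf P}
\def\sM{\mathsf M}

\begin{document}
\title[Siciak Functions of Free Products]{Siciak Functions and Christoffel-Darboux Kernels of Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the noncommutative Siciak extremal function of any finite free product of faithful bounded tracial states. Without any Bernstein-Markov hypothesis, it equals the regularized growth rate of the Christoffel-Darboux kernel, and it is determined by the spectral radius of a completely positive map built from the factors. We replace the free product estimate of Belinschi, Magron and Vinnikov by an optimal, additive one. Finally, we show that their conjecture on supports fails for every distribution in two or more variables to which it applies, and we prove a modified version.
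\end{abstract}
\maketitle

\section{Introduction}

This paper determines how the {\em Siciak extremal function} of a noncommutative distribution behaves under free products. In the commutative setting, the extremal function of a compact set measures how fast polynomials bounded on the set can grow away from it. For a measure with the Bernstein-Markov property, it also gives the growth rate of the Christoffel-Darboux kernel. For a general measure the kernel may grow much faster \cite{ST}. By a theorem of Siciak, the extremal function of a Cartesian product is the maximum of those of the factors \cite[Theorem 5.1.8]{Kl}.

Belinschi, Magron and Vinnikov \cite{BMV} carried these notions over to bounded tracial states $\tau$ on the algebra of noncommutative polynomials. They defined two Siciak functions on tuples of $k\times k$ matrices: $\Phi_\tau$ by an upper limit over the degree, and $\Sigma_\tau$ by a supremum. Their partial analogue of Siciak's theorem \cite[Theorem 3.13]{BMV} concerns traces $\tau_1,\tau_2$ in $n_1,n_2$ variables whose Bernstein-Markov constants $M(\tau_j)_d$ grow at most exponentially. It reads
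\begin{equation}\label{old}
\max_j\Sigma_{\tau_j}(\uA_j)\le\Sigma_{\tau_1*\tau_2}(\uA_1,\uA_2)\le(n_1+n_2)^2\max_j\Big\{\Sigma_{\tau_j}(\uA_j)\sup_dM(\tau_j)_d^{2/d}\Big\},
\end{equation}
and the same holds for $\Phi$ on selfadjoint tuples. We know of no later improvement. The Christoffel function of \cite{GK}, which was motivated by \cite{BMV}, belongs to the different setting of the row ball.

Our main result, Theorem \ref{main}, is an exact formula for $\Phi_\tau$ when $\tau=\tau_1*\cdots*\tau_s$. It holds for all matrix tuples and needs no Bernstein-Markov hypothesis. It shows that for a free product, unlike for a classical measure, $\Phi_\tau$ {\em always} equals the regularized growth rate of the kernel. In Theorem \ref{sharp} we replace the right-hand side of \eqref{old} by
\[
\sum_{j=1}^2\Sigma_{\tau_j}(\uA_j)\sup_dM(\tau_j)_d^{2/d}\ -\ 1
\]
and prove that this is optimal. In particular, $(n_1+n_2)^2$ can be replaced by $2$, and by no smaller universal constant. In Section \ref{sec4} we disprove \cite[Conjecture 4.1]{BMV}, which proposes the set $\{\Phi_\tau\le n\}$ as a support for $n$ free variables. We then explain the role of the level $n$, and show that other level sets of the kernel do have the conjectured properties.

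Several of our tools come from operator algebras. Haagerup's inequality \cite{Ha} was extended to reduced free products in \cite{DHR,RX}. Hayes, Kunnawalkam Elayavalli and Robert \cite[Theorem 4.5]{HKR} deduced from \cite{RX} that free products preserve rapid decay; Lemma \ref{haag} and Corollary \ref{BM} are variants of these results. That the spectral radius of a suitable reduced element equals its $L^2$ norm is an idea found in \cite{DHR,HL}. Our transfer operator is modeled on the non-backtracking operators of Bordenave and Collins \cite{BC}; see also the outer spectral radius in \cite{Pa}. The step that removes the Bernstein-Markov hypothesis is to complete a polynomial to a cyclically reduced one, at a bounded cost in degree and without losing its size at the given matrices.

\section{Preliminaries}

\subsection{Traces, kernels and Siciak functions}
We follow the notation of \cite{BMV}. Let $\CX$ be the $\star$-algebra of polynomials in $n$ selfadjoint noncommuting indeterminates, and $\CX_d$ the subspace of degree at most $d$. We write $\Mk$ for the complex $k\times k$ matrices, $\mathbb S_k$ for the hermitian ones, $\tr_k$ for the normalized trace and $\rho$ for the spectral radius. An asterisk denotes upper semicontinuous regularization.

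Throughout, a {\em trace} is a faithful bounded tracial state $\tau$ on $\CX$. The indeterminates act on $L^2(\tau)$ as a tuple $\ua$ of bounded selfadjoint operators. We index orthonormal polynomials $P_w$ by words, so that $P_1=1$ and $\{P_w\}_{|w|\le d}$ is a basis of $\CX_d$. The Christoffel-Darboux kernel at $\uA\in\Mk^n$ is the map
\[
\kappa_{\tau,d}(\uA,\uA^\star)(C)=\sum_{|w|\le d}P_w(\uA)CP_w(\uA)^\star .
\]
We put
\begin{gather*}
K_{\tau,d}(\uA)=\sum_{|w|\le d}P_w(\uA)^\star P_w(\uA),\qquad G_\tau(\uA)=\limsup_{d\to\infty}\|K_{\tau,d}(\uA)\|^{1/d},\\
\lambda_{\tau,d}(\uA)=\max_{\|\xi\|=1}\|\kappa_{\tau,d}(\uA,\uA^\star)(\xi\xi^\star)\|=\max\{\|f(\uA)\|^2:f\in\CX_d,\ \|f\|_2\le1\}.
\end{gather*}
None of these depends on the choice of the $P_w$. The function $G_\tau$, with values in $[1,\infty]$, is also the growth rate of $\tr_k(\kappa_{\tau,d}(\uA,\uA^\star)(I_k))$. Next, let
\[
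\Phi_{\tau,d}(\uA)=\max\Big\{\Big\|\sum_{|w|\le d}c_wP_w(\uA)\Big\|^2:c_w\in\Mk,\ \Big\|\sum_{|w|\le d}c_w\otimes P_w(\ua)\Big\|\le1\Big\},
\]
\[
\phi_\tau=\limsup_{d\to\infty}\Phi_{\tau,d}^{1/d},\qquad\Phi_\tau=\phi_\tau^*,\qquad\Sigma_\tau=\Big[\sup_{d\ge1}\Phi_{\tau,d}^{1/d}\Big]^*.
\]
These last two are the functions $\Phi^\infty_\tau,\Sigma^\infty_\tau$ of \cite{BMV}. Their Hilbert-Schmidt variants satisfy $\Phi^2_\tau=\Phi_\tau$ and $\Sigma^2_\tau\le\Sigma_\tau$, by equivalence of norms on $\Mk$. Taking scalar coefficients gives
\begin{equation}\label{scalar}
\|f(\uA)\|^2\le\Phi_{\tau,d}(\uA)\|f(\ua)\|^2,\qquad f\in\CX_d.
\end{equation}

Let $M_d=M_d(\tau)$ be the least constant such that $\|f(\ua)\|\le M_d\|f\|_2$ on $\CX_d$, and let $\mathfrak C(\tau)=\limsup_d M_d^{1/d}$. The {\em Bernstein-Markov property} means that $\mathfrak C(\tau)=1$. The constant $M(\tau)_d$ in \eqref{old} is defined with $k\times k$ coefficients and the norm of $L^2(\tr_k\otimes\tau)$. Testing on $e_{11}\otimes f$ shows that $M(\tau)_d\ge\sqrt k\,M_d(\tau)$.

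\begin{lemma}\label{compare}
Let $\uA\in\Mk^n$.
\begin{enumerate}
\item $\Phi_{\tau,d}(\uA)\le\|K_{\tau,d}(\uA)\|\le M_d^2\,\Phi_{\tau,d}(\uA)$.
\item $\lambda_{\tau,d}(\uA)\le\|K_{\tau,d}(\uA)\|\le k\lambda_{\tau,d}(\uA)$.
\item If $\uA\in\mathbb S_k^n$ and $\bP$ is a matrix with entries in $\CX_d$, then the block matrix $\bP(\uA)$ satisfies $\|\bP(\uA)\|^2\le\phi_\tau(\uA)^d\|\bP(\ua)\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The constraint in the definition of $\Phi_{\tau,d}$ implies $\sum c_wc_w^\star\preceq I_k$, which gives the first inequality. For the second, let $\xi$ be a unit eigenvector of $K_{\tau,d}(\uA)$ for its largest eigenvalue $\gamma$, and put $c_w=\gamma^{-1/2}e_1(P_w(\uA)\xi)^\star$. Then $\sum c_wP_w(\uA)\xi=\gamma^{1/2}e_1$. The matrix $\sum c_w\otimes P_w$ has a single nonzero row $(f_1,\dots,f_k)$, and $\sum\|f_i\|_2^2=1$. Its norm at $\ua$ is therefore at most $M_d$.

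(2) This holds because $\lambda_{\tau,d}(\uA)$ is the maximum of $\sum_w|\langle P_w(\uA)\xi,\eta\rangle|^2$ over unit vectors $\xi,\eta$.

(3) If $\bP$ has $l$ columns, then \eqref{scalar}, applied to the entries of $(\bP^\star\bP)^m$, gives $\|\bP(\uA)\|^{2m}\le l\,\Phi_{\tau,2md}(\uA)^{1/2}\|\bP(\ua)\|^{2m}$. Take $m$th roots and let $m\to\infty$.
\end{proof}

\subsection{Plurisubharmonic functions}
The classical facts used in the next proof can be found in \cite[Chapters 2 and 5]{Kl}.

\begin{lemma}\label{psh}
Fix $k$.
\begin{enumerate}
\item Either $G_\tau^*\equiv\infty$ on $\Mk^n$, or $\sup_d\|K_{\tau,d}\|^{1/d}$ is locally bounded. In the second case $\log G_\tau^*$ and $\log\Phi_\tau$ are plurisubharmonic, and almost everywhere $G_\tau^*=G_\tau$ and $\Phi_\tau=\phi_\tau$.
\item If $G_\tau^*(\uA)<y$, then $\|K_{\tau,d}\|\le Cy^d$ for all $d$ on some neighborhood of $\uA$.
\item If $n=1$, then $G_\tau^*(A)$ is the maximum of $G_\tau^*(x)$ over the eigenvalues $x$ of $A$.
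\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|K_{\tau,d}\|=\|F_d\|^2$, where the column $F_d(\uA)=(P_w(\uA))_{|w|\le d}$ is a polynomial map of degree at most $d$. If $G_\tau^*$ is finite at one point, Baire's theorem bounds $\sup_d\|F_d\|^{1/d}$ on some ball. The Bernstein-Walsh inequality then bounds it on every ball. The functions $\frac1d\log\Phi_{\tau,d}\le\frac1d\log\|K_{\tau,d}\|$ are continuous and plurisubharmonic. So the rest of (1) is the standard theorem on upper limits of locally bounded sequences, and (2) is Hartogs' lemma.

In (3), the inequality $\ge$ follows by testing $K_{\tau,d}(A+zI_k)$ on an eigenvector and letting $z\to0$. The inequality $\le$ follows from (2) for $k=1$ and the Cauchy integral formula, applied to the matrices near $A$.
\end{proof}

\subsection{Free products}
From now on $\uX=(\uX_1,\dots,\uX_s)$ with $s\ge2$, the tuple $\uX_j$ has $n_j\ge1$ entries, $n=\sum n_j$, and $\tau=\tau_1*\cdots*\tau_s$ is a free product of traces. The letters of $\uX_j$ are said to have {\em color} $j$. Every word factors uniquely as $w=u_1\cdots u_r$ into maximal monochromatic {\em blocks}. By freeness, the products $P_w=P_{u_1}\cdots P_{u_r}$ of the orthonormal polynomials of the factors are orthonormal polynomials for $\tau$; see \cite{An} and \cite[Example 3.2(3)]{BMV}. We always use this basis.

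We shall need the identity familiar from growth series of free products of groups. If $\beta_1,\dots,\beta_s$ are formal power series without constant term, with coefficients in any ring, then
\begin{equation}\label{alt}
F=\sum_{r\ge0}\ \sum_{j_1\ne j_2\ne\cdots\ne j_r}\beta_{j_1}\cdots\beta_{j_r}\quad\text{satisfies}\quad F^{-1}-1=\sum_j\big((1+\beta_j)^{-1}-1\big).
\end{equation}
Indeed, the sum $F_j$ of the terms with $j_1=j$ satisfies $F_j=\beta_j(F-F_j)$, and $F=1+\sum F_j$.

\begin{lemma}\label{haag}
Let $C_N=\max_j\|K_{\tau_j,N}(\ua_j)\|^{1/2}$. Suppose that the matrices $c_w$ vanish unless $|w|\le d$ and all blocks of $w$ have length at most $N$. Then
\[
\Big\|\sum c_w\otimes P_w(\ua)\Big\|\le2(d+1)^{3/2}C_N\Big(\sum\|c_w\|^2\Big)^{1/2}.
\]
For scalar $c_w$ one may replace $C_N$ by $\max_jM_N(\tau_j)$.
\end{lemma}
\begin{proof}
We use the decomposition of \cite{RX}. Let $Q_j$ be the projection of $L^2(\tau)$ onto the closed span of the $P_w$ with $w$ beginning in color $j$. If $x$ is a centered polynomial of color $j$, then $Q_j^\perp xQ_j^\perp=0$. Hence $x=\ell(x)+m(x)+\ell(x^\star)^\star$, where $\ell(x)=Q_jxQ_j^\perp$ and $m(x)=Q_jxQ_j$. For a word $u=u_1\cdots u_p$ with $p\ge0$ blocks, put
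\[
L_u=\ell(P_{u_1})\cdots\ell(P_{u_p}),\qquad R_u=\ell(P_{u_1}^\star)^\star\cdots\ell(P_{u_p}^\star)^\star.
\]
Since $Q_iQ_j=0$ for $i\ne j$, a word $w$ with $r$ blocks satisfies
\[
P_w(\ua)=\sum_{w=uv}L_uR_v+\sum_{w=uzv}L_u\,m(P_z)R_v .
\]
Here $w$ is cut only between blocks and $z$ is a single block, so there are $2r+1$ terms.

For fixed $p$, the $L_u$ are partial isometries with orthogonal ranges, so $\sum L_uL_u^\star\preceq1$. Likewise $\sum R_v^\star R_v\preceq1$, because the $P_z^\star$ are also orthonormal. Thus the part of $\sum c_w\otimes P_w(\ua)$ with $r$ blocks is a sum of $2r+1$ products of a row contraction, a matrix $[y_{u,v}]$, and a column contraction. The entries are either $y_{u,v}=c_{uv}\otimes1$ or $y_{u,v}=\sum_zc_{uzv}\otimes m(P_z)$. In the second case $y_{u,v}$ is a direct sum over the colors, so
\[
\|y_{u,v}\|^2\le C_N^2\sum_z\|c_{uzv}\|^2 .
\]
For scalar coefficients this also holds with $\max_jM_N(\tau_j)$ in place of $C_N$. Finally, use $\|[y_{u,v}]\|^2\le\sum\|y_{u,v}\|^2$, the Cauchy-Schwarz inequality in $r$, and $\sum_{r\le d}(2r+1)^2\le4(d+1)^3$.
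\end{proof}

\begin{corollary}\label{BM}
We have $\max_jM_d(\tau_j)\le M_d(\tau)\le2(d+1)^{3/2}\max_jM_d(\tau_j)$. Hence $\mathfrak C(\tau)=\max_j\mathfrak C(\tau_j)$.
\end{corollary}

This sharpens \cite[Remark 3.14]{BMV}. In agreement with \cite{HKR}, it shows that free semicircular systems have the Bernstein-Markov property. The opposite statement at the end of \cite[Example 3.12]{BMV} rests on bounding $\|\sum c_wP_w(\ua)\|_2$ by the spatial norm $\|\sum c_w\otimes P_w(\ua)\|$ for operators $c_w$. That bound fails for $c_w=P_w(\ua)^\star$, by Lemma \ref{haag}, whose proof allows operator coefficients.

\section{Siciak Functions of Free Products}

\subsection{The exact formula}
Let $\uA=(\uA_1,\dots,\uA_s)\in\Mk^n$. When $t\ge0$ and $tG_{\tau_j}(\uA_j)<1$ for all $j$, we define completely positive maps on $\Mk$ and on $\Mk^s$ by
\[
T_{j,t}(Y)=\sum_{1\ne u\in\langle\uX_j\rangle}t^{|u|}P_u(\uA_j)^\star YP_u(\uA_j),\qquad
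B_t(\uA)\big((Y_j)_j\big)=\Big(\sum_{j\ne i}T_{j,t}(Y_j)\Big)_{i}.
\]
The map $T_{j,t}$ is a generating function for the kernels of the single factor $\tau_j$.

\begin{theorem}\label{main}
Let $\tau=\tau_1*\cdots*\tau_s$, $s\ge2$, be a free product of arbitrary faithful bounded tracial states. For every $k$ and every $\uA\in\Mk^n$, with $R=\max_jG^*_{\tau_j}(\uA_j)$ and $\inf\emptyset=\infty$,
\begin{equation}\label{formula}
\Phi_\tau(\uA)=G_\tau^*(\uA)=\inf\{y>R:\rho(B_{1/y}(\uA))<1\}=\max\{G_\tau(\uA),R\}.
\end{equation}
If the unital algebra generated by $\uA$ is semisimple, in particular if $\uA$ is selfadjoint, then the following limits exist in $[1,\infty]$ and agree:
\begin{equation}\label{limits}
\lim_{d\to\infty}\Phi_{\tau,d}(\uA)^{1/d}=\lim_{d\to\infty}\|K_{\tau,d}(\uA)\|^{1/d}.
\end{equation}
\end{theorem}

For two factors, the spectral condition reads $\rho(T_{1,t}T_{2,t})<1$. For $k=1$ the $T_{j,t}$ are nonnegative numbers, and
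\begin{equation}\label{k1}
\rho(B_t)<1\iff\theta:=\sum_j\frac{T_{j,t}}{1+T_{j,t}}<1,
\end{equation}
because the positive vector $v_j=(1+T_{j,t})^{-1}$ satisfies $(B_tv)_i=v_i+\theta-1$.

The proof starts with a consequence of faithfulness. Let $\mathcal A\subseteq\Mk$ be the unital algebra generated by $\uA$. Let $W_{ij}$ be the set of nonempty words that begin in color $i$ and end in color $j$.

\begin{lemma}\label{connect}
For each $j$ there is a polynomial $q_j$ of color $j$ with $\tau_j(q_j)=0$ and $q_j(\uA_j)=I_k$. For all $i,j$, the matrices $P_v(\uA)$, $v\in W_{ij}$, span $\mathcal A$.
\end{lemma}
\begin{proof}
Let $p$ be the characteristic polynomial of the first matrix of $\uA_j$, viewed as a polynomial in the first letter of $\uX_j$. Take $q_j=1-p^\star p/\tau_j(p^\star p)$. Since $I_k=q_1(\uA_1)$, the $P_w(\uA)$ with $w$ nonempty span $\mathcal A$. Given such a $w$, multiply $P_w$ on the left by $q_i$ unless $w$ begins in color $i$, and on the right by $q_j$ unless $w$ ends in color $j$. The result is a combination of the $P_v$, $v\in W_{ij}$, and its value at $\uA$ is still $P_w(\uA)$.
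\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Step 1: semisimple tuples.} Suppose that $\mathcal A$ is semisimple. The kernel of the form $\tr_k(xy)$ on $\mathcal A$ is an ideal of nilpotent elements, hence zero. By Lemma \ref{connect} and finite dimensionality, there are therefore $c>0$ and $h\in\mathbb N$ such that
\begin{equation}\label{nondeg}
\max_{v\in W_{ij},\,|v|\le h}|\tr_k(xP_v(\uA))|\ge c\|x\|\qquad\text{for all }x\in\mathcal A\text{ and all }i,j.
\end{equation}

Let $\psi=\liminf_D\Phi_{\tau,D}(\uA)^{1/D}\ge1$. Fix $d\ge1$ and colors $i,j$, and let $f$ be a combination of the $P_w$ with $w\in W_{ij}$ and $|w|=d$, such that $\|f\|_2=1$. By \eqref{nondeg} there is a nonempty word $v$ of length at most $h$, neither beginning in color $j$ nor ending in color $i$, such that $g=fP_v$ satisfies
\[
\rho(g(\uA))\ge|\tr_k g(\uA)|\ge c\|f(\uA)\|.
\]
No blocks merge when we expand a power of $g$. Thus $g^m$ is a combination of the $P_{w_1vw_2v\cdots w_mv}$, these words are distinct, and their blocks have length at most $d+h$. In particular $\|g^m\|_2=1$. Given $D$, take $m=\lfloor D/(d+h)\rfloor$. Then \eqref{scalar} and Lemma \ref{haag} give
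\[
\Phi_{\tau,D}(\uA)\ge\frac{\|g(\uA)^m\|^2}{\|g(\ua)^m\|^2}\ge\frac{(c\|f(\uA)\|)^{2m}}{4(D+1)^3C_{d+h}^2}.
\]
The constant $C_{d+h}$ may be very large, but it does not depend on $D$. Letting $D\to\infty$, we obtain $\|f(\uA)\|^2\le c^{-2}\psi^{d+h}$.

Now split an arbitrary element of $\CX_d$ into orthogonal pieces according to length, first color and last color. The Cauchy-Schwarz inequality and Lemma \ref{compare}(2) yield
\[
\|K_{\tau,d}(\uA)\|\le k\lambda_{\tau,d}(\uA)\le k\big(1+s^2d\,c^{-2}\psi^{d+h}\big).
\]
Hence $G_\tau(\uA)\le\psi$. Together with Lemma \ref{compare}(1), this proves \eqref{limits}.

{\em Step 2: regularization.} Since $n\ge2$, the tuples that generate $\Mk$ form a nonempty Zariski open set. By Step 1, $\phi_\tau=G_\tau$ on this set, so $\Phi_\tau=G_\tau^*$ there. If $G_\tau^*\equiv\infty$, then $\Phi_\tau\equiv\infty$ by density and upper semicontinuity. Otherwise $\log\Phi_\tau$ and $\log G_\tau^*$ are plurisubharmonic by Lemma \ref{psh}. They agree almost everywhere, hence everywhere.

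{\em Step 3: the transfer operator.} Let $y>R$ and $t=1/y<1$. Let $Z_r(\uA)$ be the sum of $t^{|w|}P_w(\uA)^\star P_w(\uA)$ over the words with $r$ blocks. For $r\ge1$, the $i$th coordinate of $B_t^r(I_k,\dots,I_k)$ is the part of this sum in which $w$ does not end in color $i$. A positive map attains its norm at the unit, so
\begin{equation}\label{Z}
\|B_t(\uA)^r\|\le\|Z_r(\uA)\|\le s\|B_t(\uA)^r\|.
\end{equation}
If $y>G_\tau(\uA)$, then $\sum_rZ_r(\uA)$ converges, and so $\rho(B_t(\uA))<1$.

Conversely, suppose that $\rho(B_t(\uA))<1$. By Lemma \ref{psh}(2), the series defining $B_t$ converge uniformly near $\uA$. So $\rho(B_t(\uA'))<1$ for all $\uA'$ near $\uA$. For these tuples $K_{\tau,d}(\uA')\preceq y^d\sum_rZ_r(\uA')$, and the series converges by \eqref{Z}. Hence $G_\tau^*(\uA)\le y$.

We have shown that the infimum in \eqref{formula} lies between $G_\tau^*(\uA)$ and $\max\{G_\tau(\uA),R\}$. Since $K_{\tau,d}(\uA')\succeq K_{\tau_j,d}(\uA'_j)$ for all $\uA'$, this maximum is at most $G_\tau^*(\uA)$.
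\end{proof}

\begin{corollary}
Fix $k$. If every $G^*_{\tau_j}$ is finite on $\Mk^{n_j}$, then $\Phi_\tau$ and $\Sigma_\tau$ are locally bounded on $\Mk^n$. Otherwise both are identically infinite.
\end{corollary}
\begin{proof}
In the first case $B_t(\uA)\to0$ as $t\to0$, so $G_\tau^*$ is finite. Apply Lemmas \ref{psh}(1) and \ref{compare}(1). In the second case $R\equiv\infty$.
\end{proof}

\begin{example}
Let $\mu$ be the probability measure proportional to $\sum_{i\ge1}e^{-i^2}\delta_{x_i}$, where $(x_i)$ is dense in $[-1,1]$. The monic polynomial with zeros $x_1,\dots,x_d$ has squared $L^2$ norm $O(4^de^{-d^2})$, so $G_\mu=\infty$ on $\mathbb C\setminus[-1,1]$. Thus $\Phi_{\mu*\mu}\equiv\infty$, although $\Phi_\mu$ is the same as for the uniform measure on $[-1,1]$. So $\Phi_{\tau_1*\tau_2}$ cannot be bounded in terms of $\Phi_{\tau_1}$ and $\Phi_{\tau_2}$ alone.
\end{example}

\begin{example}\label{semi}
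Let $\tau$ be the law of $n\ge2$ free semicircular variables of variance one. Then $1/\Phi_\tau(\uA)$ is the least positive zero of $t\mapsto\det\Delta_t$, where
\[
\Delta_t=(1-t^2)(1-nt^2)-t(1+t^2)\sum_j\overline A_j\otimes A_j+t^2\sum_j\big(\overline A_j^{\,2}\otimes I_k+I_k\otimes A_j^2\big).
\]
Indeed, the orthonormal Chebyshev polynomials satisfy the classical identity
\[
\sum_{d\ge0}t^dU_d(x)U_d(x')=\frac{1-t^2}{(1-t^2)^2-t(1+t^2)xx'+t^2(x^2+x'^2)}.
\]
So \eqref{alt} gives $\sum_wt^{|w|}\overline{P_w(\uA)}\otimes P_w(\uA)=(1-t^2)\Delta_t^{-1}$. The polynomial $\det\Delta_t$ has constant term $1$ and leading coefficient $n^{k^2}$. Hence the least modulus $t_0$ of its zeros is less than $1$, and $t_0$ is the radius of convergence of the series. The scalar series $\sum_wt^{|w|}\operatorname{Tr}(P_w(\uA)^\star P_w(\uA))$ is a sum of entries of this series and dominates every entry. Therefore $G_\tau(\uA)=1/t_0$, and $t_0$ is itself a zero by Pringsheim's theorem. As $t_0$ is continuous in $\uA$, Theorem \ref{main} gives $\Phi_\tau=1/t_0$.

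For $k=1$ and $x\in\mathbb R^n$ the equation becomes $(1+t)(1-nt^2)=t(1-t)|x|^2$. It follows that $\Phi_\tau(0)=\sqrt n$, and that $\Phi_\tau(x)\le n$ exactly when $|x|^2\le n+1$, with equality on the sphere.
\end{example}

\subsection{The optimal estimate}
Put
\[
\sM_j=\sup_{d\ge1}M_d(\tau_j)^{2/d},\qquad\sM_{j,k}=\sup_{d\ge1}\big(kM_d(\tau_j)^2\big)^{1/d}.
\]
Both are at most the quantity $\sup_dM(\tau_j)_d^{2/d}$ in \eqref{old}, and for $k=1$ all three coincide if $M(\tau_j)_d$ is chosen minimal. Also $\sM_j\ge2$, as one sees by testing on $1\pm p$ with $p$ selfadjoint, centered, normalized and of degree one.

\begin{theorem}\label{sharp}
Let $\tau=\tau_1*\cdots*\tau_s$. For every $k$,
\begin{align}
\Sigma_\tau(\uA)-1&\le\sum_{j=1}^s\big(\sM_j\,\Sigma_{\tau_j}(\uA_j)-1\big),&&\uA\in\Mk^n,\label{S}\\
\Phi_\tau(\uA)-1&\le\sum_{j=1}^s\big(\sM_{j,k}\,\Phi_{\tau_j}(\uA_j)-1\big),&&\uA\in\mathbb S_k^n.\label{P}
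\end{align}
Both bounds are optimal, already for $k=1$ and $n_1=\dots=n_s=1$. More precisely, given any $y_1,\dots,y_s\ge2$, there are sequences of measures $\tau_j$ with the Bernstein-Markov property such that $\Sigma_{\tau_j}(0)=\Phi_{\tau_j}(0)=1$ and $\sM_j\to y_j$, while $\Sigma_\tau(0)$ and $\Phi_\tau(0)$ tend to $1+\sum_j(y_j-1)$.
\end{theorem}

Letting $y_1=y_2\to\infty$ shows that the best universal constant in \eqref{old} is $2$. The upper bounds come from an estimate for the kernels that holds in every degree.

\begin{proposition}\label{add}
If $\|K_{\tau_j,d}(\uA_j)\|\le y_j^d$ for all $j$ and $d$, then $\|K_{\tau,d}(\uA)\|\le y^d$ for all $d$, where $y=1+\sum_j(y_j-1)$.
\end{proposition}
\begin{proof}
For $e\ge1$, let $E_{j,e}=K_{\tau_j,e}(\uA_j)-K_{\tau_j,e-1}(\uA_j)$ and $b_{j,e}=y_j^e-y_j^{e-1}\ge0$. By hypothesis $\sum_{e\le d}E_{j,e}\preceq\sum_{e\le d}b_{j,e}I_k$. Summation by parts gives
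\begin{equation}\label{abel}
\sum_eg(e)E_{j,e}\preceq\sum_eg(e)b_{j,e}I_k
\end{equation}
for every nonnegative, nonincreasing, finitely supported $g$.

For a sequence of colors $J=(j_1,\dots,j_r)$ with $j_1\ne j_2\ne\cdots\ne j_r$, let $F_J(d)$ be the sum of $P_w(\uA)^\star P_w(\uA)$ over the words of length at most $d$ whose blocks have these colors. Let
\[
f_J(d)=\sum_{e_1+\dots+e_r\le d}b_{j_1,e_1}\cdots b_{j_r,e_r},
\]
which is nondecreasing in $d$. We claim that $F_J(d)\preceq f_J(d)I_k$. This is clear for $r=0$. If $J=(J',j)$, then induction and \eqref{abel} give
\[
F_J(d)=\sum_{1\ne u\in\langle\uX_j\rangle}P_u(\uA_j)^\star F_{J'}(d-|u|)P_u(\uA_j)\preceq\sum_ef_{J'}(d-e)E_{j,e}\preceq f_J(d)I_k.
\]

It remains to sum over $J$. The series $\beta_j=\sum_eb_{j,e}t^e$ satisfies $(1+\beta_j)^{-1}-1=-t(y_j-1)/(1-t)$. By \eqref{alt},
\[
\sum_dt^d\sum_Jf_J(d)=\frac1{1-t}\Big(1-\frac{t(y-1)}{1-t}\Big)^{-1}=\frac1{1-ty}.
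\]
Thus $\sum_Jf_J(d)=y^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that the right-hand sides are finite. By Lemma \ref{compare}(1), Proposition \ref{add} applies with $y_j=\sM_j\Sigma_{\tau_j}(\uA_j)$ and gives $\sup_d\Phi_{\tau,d}(\uA)^{1/d}\le y$. This bound is upper semicontinuous in $\uA$, so \eqref{S} follows.

For selfadjoint $\uA$, Lemma \ref{compare}(2),(3) gives
\[
\|K_{\tau_j,d}(\uA_j)\|\le kM_d(\tau_j)^2\phi_{\tau_j}(\uA_j)^d .
\]
So Proposition \ref{add} applies with $y_j=\sM_{j,k}\Phi_{\tau_j}(\uA_j)$, and $G_\tau(\uA)\le y$. Moreover $G^*_{\tau_j}(\uA_j)\le\sM_j\Phi_{\tau_j}(\uA_j)\le y$ by Lemma \ref{compare}(1). Now \eqref{P} follows from the last expression in \eqref{formula}.

We turn to optimality. Fix $b\ge2$ and put $p=1/b$. For $D\ge1$ and $0<q<1$, consider
\[
\mu=\sum_{i=0}^{D-1}(1-p)p^i\delta_{q^i}+p^D\nu,
\]
where $\nu$ is the uniform probability measure on $[0,q^D]$. The Green function of this interval is continuous and vanishes at $0$, so $\Sigma_\mu(0)=\Phi_\mu(0)=1$. Each atom has mass at least $p^D$. The Legendre bound $M_d(\nu)=d+1$ then gives
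\begin{equation}\label{tail}
M_d(\mu)^2\le b^D(d+1)^2\qquad\text{for all }d.
\end{equation}
In particular, $\mu$ has the Bernstein-Markov property.

For $0\le e\le D$, let $\chi_e$ be the indicator function of $[0,q^e]$, a set of measure $p^e$. As $q\to0$, the difference between $\chi_e$ and the polynomial $\prod_{i<e}(1-x/q^i)$ tends to zero uniformly on the support of $\mu$. The Gram matrix of the $\chi_e$ is invertible and independent of $q$. Hence, for $d\le D$, the function $K_{\mu,d}$ differs by $o(1)$, uniformly on the support, from the diagonal of the reproducing kernel of $\operatorname{span}\{\chi_0,\dots,\chi_d\}$. That diagonal equals $b^d$ on $[0,q^d]$. At $q^i$ with $i<d$ it equals $1/((1-p)p^i)\le b^d$. We can therefore choose $q=q(D)$ so that $K_{\mu,d}(0)$ and $M_d(\mu)^2$ are within $1/D$ of $b^d$ for all $d\le D$. Using \eqref{tail} for $d>D$, we see that $\sup_dM_d(\mu)^{2/d}\to b$ as $D\to\infty$.

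Let $\tau_j$ be this measure with $b=y_j$, and put $y=1+\sum(y_j-1)$. Suppose that $1/y<t<1/\max_jy_j$ and that $\Phi_\tau(0)<1/t$ for infinitely many $D$. For these $D$ we have $\rho(B_t(0))<1$, by Step 3 above. Fatou's lemma gives
\[
\liminf T_{j,t}\ge\sum_{e\ge1}t^e(y_j^e-y_j^{e-1})=\frac{t(y_j-1)}{1-ty_j}.
\]
So \eqref{k1} implies $t(y-1)/(1-t)\le1$, that is $t\le1/y$, a contradiction. Thus $\liminf\Phi_\tau(0)\ge y$. Since $\Phi_\tau\le\Sigma_\tau$, the bound \eqref{S} completes the proof.
\end{proof}

\begin{remark}\label{rem}
(1) In \eqref{P} one may replace $\sM_{j,k}$ by $\sM_j$ when $n_j=1$, and by $(n_j+1)\sM_j$ in general. Indeed, Lemma \ref{compare}(3), applied to the column $(P_u)_{|u|\le d}$, gives $\|K_{\tau_j,d}(\uA_j)\|\le\phi_{\tau_j}(\uA_j)^d\|K_{\tau_j,d}(\ua_j)\|$. The last norm equals $M_d(\tau_j)^2$ if $n_j=1$, and is always at most $(n_j+1)^dM_d(\tau_j)^2$. Since $n_1+n_2+2\le(n_1+n_2)^2$, we improve on \eqref{old} for $\Phi$ even if its constants are read as the scalar ones.

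(2) Selfadjointness cannot be dropped from \eqref{P}. For two free semicircular variables and $\uA=(re_{12},re_{21})$, the values $\Phi_{\tau_j}(A_j)$ stay bounded as $r\to\infty$, by Lemma \ref{psh}(3). On the other hand, the powers of $X_1X_2$ show that $\Phi_\tau(\uA)\ge r^2/4$.
\end{remark}

\section{Level Sets, Conclusion, and Perspectives}\label{sec4}

\subsection{The support conjecture}
Let $\tau=\mu_1*\cdots*\mu_n$ be the law of $n\ge2$ free variables, each $\mu_j$ having compact support with nonempty interior. Put $\Omega^{(k)}=\{\uA:G_\tau^*(\uA)\le n\}$, which is $\{\Phi_\tau\le n\}$ by Theorem \ref{main}. Conjecture 4.1 of \cite{BMV} asserts that, for every selfadjoint $f$ with real coefficients,
\begin{align}
\lim_{k\to\infty}\sup_{\uA\in\Omega^{(k)}}|\tr_kf(\uA)-\tau(f)|&=0,\label{C1}\\
\lim_{k\to\infty}\sup_{\uA\in\Omega^{(k)}}\|f(\uA)\|&=\|f(\ua)\|.\label{C2}
\end{align}
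(The statement there has an outer limit in $d$, on which the sets do not depend.)

\begin{theorem}\label{false}
For every such $\tau$, assertion \eqref{C2} is false, and \eqref{C1} is false unless all the $\Omega^{(k)}$ are empty. This remains so if $\Omega^{(k)}$ is replaced by $\Omega^{(k)}\cap\mathbb S_k^n$.
\end{theorem}

Only the selfadjoint form of \eqref{C2} requires work. It rests on the next lemma, whose conclusion is close in spirit to the description of ideals in \cite{Dy}.

\begin{lemma}\label{noncomm}
If $k\ge2$ and $(A_1,A_2)\in\mathbb S_k^2$ generates $\Mk$, then $G_{\mu_1*\mu_2}(A_1,A_2)>1$.
\end{lemma}
\begin{proof}
Suppose not. Then for all $t<1$ the maps $T_{j,t}$ are defined and $\rho(T_{1,t}T_{2,t})<1$. By Lemma \ref{connect}, $I_k$ is a combination of the matrices $P_u(A_2)$ with $u\ne1$. The Cauchy-Schwarz inequality gives $c>0$ such that $T_{2,t}(Y)\succeq cY$ for all $Y\succeq0$ and $t\in[\frac12,1)$.

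Let $p_d$ be the orthonormal polynomials of $\mu_1$, and $E_x$ the spectral projection of $A_1$ at an eigenvalue $x$. Then
\[
T_{1,t}T_{2,t}(E_x)\succeq c\sum_{d\ge1}t^dp_d(x)^2E_x,
\]
so $\sum_{d\ge1}p_d(x)^2\le1/c$. The same argument applies to $A_2$. Thus $T_{1,1}$ and $T_{2,1}$ are defined, and $S=T_{1,1}T_{2,1}$ satisfies $\rho(S)\le1$.

The sequences $(p_d(x))_{d\ge0}$ are square summable eigenvectors of the bounded Jacobi matrix of $\mu_1$. For distinct eigenvalues $x,x'$ they are orthogonal, that is, $\sum_{d\ge1}p_d(x)p_d(x')=-1$. Hence $T_{1,1}(Y)=-Y$ whenever $E_xYE_x=0$ for all $x$, and likewise for $T_{2,1}$. The commutator $Y=[A_1,A_2]\ne0$ satisfies both conditions. So $S(Y)=Y$ and $\rho(S)=1$.

By Lemma \ref{connect}, the span of the Kraus operators of $S$ contains $A_1$ and $A_2$, so $S$ is irreducible. The spectral radius of an irreducible positive map on $\Mk$ is a simple eigenvalue with a positive definite eigenvector \cite{EH}. This is impossible, since $Y$ has trace zero.
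\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
By \eqref{formula} and Lemma \ref{psh}(3), if $\uA\in\Omega^{(k)}$, then the direct sum of $m$ copies of $\uA$ lies in $\Omega^{(mk)}$. So \eqref{C1} forces $\tr_kf(\uA)=\tau(f)$ for all admissible $f$. This fails for $f=p^\star p$, where $p(X_1)$ is the characteristic polynomial of $A_1$.

Assume \eqref{C2}. Taking $f=[X_1,X_2]^\star[X_1,X_2]$, we find some $\uA\in\Omega^{(k)}$ with $[A_1,A_2]\ne0$. Direct sums show that $\|f(\uA)\|\le\|f(\ua)\|$ for all admissible $f$. If all tuples are allowed, the same holds for every tuple similar to $\uA$, because $G^*_\tau$ is invariant under similarity. But the similarity orbit of the nonscalar matrix $A_1$ is unbounded.

If only selfadjoint tuples are allowed, take $f=g^\star g$ to get $\|g(\uA)\|\le\|g(\ua)\|$ for all $g$ with real coefficients. Since $\tau$ is real on words, conjugating the coefficients of a polynomial preserves its norm at $\ua$. So $\|g(\uA)\|\le2\|g(\ua)\|$ for all $g\in\CX$. Let $\uA'$ be an irreducible summand of $(A_1,A_2)$ of size at least $2$. Then $\Phi_{\mu_1*\mu_2,d}(\uA')$ is bounded in $d$. By \eqref{limits}, $G_{\mu_1*\mu_2}(\uA')=1$, which contradicts Lemma \ref{noncomm}.
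\end{proof}

The sets $\{\uA:|(\tr_kK_{\tau,d}(\uA))^{1/d}-n|\le\varepsilon\}$ sampled in \cite[Section 4]{BMV} do not repair \eqref{C1}. In the semicircular case, Example \ref{semi} and \eqref{limits} show that for large $d$ they contain the scalar tuple $(\sqrt{n+1}\,I_k,0,\dots,0)$, for every $k$.

\subsection{The level $n$}
The level $n$ is nevertheless the one at which good matrix approximants lie. Recall that $\uA^{(k)}\in\mathbb S_k^n$ converges to $\tau$ {\em in distribution} if $\tr_kf(\uA^{(k)})\to\tau(f)$ for all $f$. It converges {\em strongly} if also $\|f(\uA^{(k)})\|\to\|f(\ua)\|$ for all $f$.

\begin{theorem}
Let $\tau=\tau_1*\cdots*\tau_s$, and let $\uA^{(k)}\in\mathbb S_k^n$ converge to $\tau$ in distribution. Then $\liminf_k\Phi_\tau(\uA^{(k)})\ge n$. If the convergence is strong, and each $\tau_j$ is a measure on $\mathbb R$ such that $G_{\tau_j}^*=1$ on its support, then $\Phi_\tau(\uA^{(k)})\to n$.
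\end{theorem}

By Lemma \ref{compare}(1), the last hypothesis holds for a measure with the Bernstein-Markov property whose support is a finite union of nondegenerate intervals.

\begin{proof}
Fix $m$ and $r$, and let $d=mr$. Let $W$ be the set of products of $r$ words of length $m$, none of which is monochromatic. Then $|W|=(n^m-\sum_jn_j^m)^r$, and all blocks of words in $W$ have length at most $2m$. Put $\gamma=2(d+1)^{3/2}C_{2m}$.

Write $P_w(\uA^{(k)})=V_w|P_w(\uA^{(k)})|$ with $V_w$ unitary, and let $\bP=\sum_{w\in W}\overline V_w\otimes P_w$. By Lemma \ref{haag}, $\|\bP(\ua)\|\le\gamma|W|^{1/2}$ and $\|P_w(\ua)\|\le\gamma$. Testing on the vector $k^{-1/2}\sum_ie_i\otimes e_i$ gives
\[
\|\bP(\uA^{(k)})\|\ge\sum_{w\in W}\tr_k|P_w(\uA^{(k)})|.
\]
H\"older's inequality $\tr_k|x|\ge(\tr_k|x|^2)^{3/2}(\tr_k|x|^4)^{-1/2}$ shows that each term has lower limit at least $1/\gamma$. By Lemma \ref{compare}(3), $\liminf_k\Phi_\tau(\uA^{(k)})^d\ge|W|\gamma^{-4}$. Let $r\to\infty$ and then $m\to\infty$ to obtain the first assertion.

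For the second, fix $0<t<1/n$ and $1<y<1/t$. By Lemma \ref{psh}(2) and compactness, $K_{\tau_j,d}\le Cy^d$ on a complex neighborhood $U_j$ of the support of $\tau_j$. Since $y>1$ is arbitrary, $\mathfrak C(\tau_j)=1$, and so $\mathfrak C(\tau)=1$ by Corollary \ref{BM}. Therefore $\sum_wt^{|w|}\|P_w(\ua)\|^2<\infty$. In the notation of \eqref{Z}, $\|Z_r(\ua)\|<1$ for some $r$.

For large $k$ the spectrum of $A_j^{(k)}$ lies in $U_j$. So $G^*_{\tau_j}(A_j^{(k)})\le y$ by Lemma \ref{psh}(3), and the series $Z_r(\uA^{(k)})$ converges uniformly in $k$. Strong convergence gives $\|Z_r(\uA^{(k)})\|<1$ for large $k$. By \eqref{Z} and Theorem \ref{main}, $\Phi_\tau(\uA^{(k)})\le1/t$.
\end{proof}

\subsection{A modified version of the conjecture}
To recover $\tau$, one should evaluate the kernel on rank one projections instead of the identity, and use a subexponential level. For $\tau=\mu_1*\cdots*\mu_n$, put
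\[
\Xi_d^{(k)}=\{\uA\in\mathbb S_k^n:\lambda_{\tau,d}(\uA)\le\gamma_d\},\qquad\gamma_d=5(d+1)^3\max_jM_d(\mu_j)^2.
\]

\begin{theorem}
Suppose that $n\ge2$ and that each $\mu_j$ has the Bernstein-Markov property. For each $d$, the set $\Xi_d^{(k)}$ is nonempty for all large $k$. For every $f\in\CX$,
\[
\lim_{d\to\infty}\limsup_{k\to\infty}\Big|\sup_{\uA\in\Xi_d^{(k)}}\|f(\uA)\|-\|f(\ua)\|\Big|=0.
\]
If one of the $\mu_j$ has no atoms, then also
\[
\lim_{d\to\infty}\sup_k\sup_{\uA\in\Xi_d^{(k)}}|\tr_kf(\uA)-\tau(f)|=0.
\]
\end{theorem}
\begin{proof}
We may assume that $f$ is not constant. Let $m=\lfloor d/(2\deg f)\rfloor$ and $\uA\in\Xi_d^{(k)}$. Then
\[
\|f(\uA)\|^{2m}=\|(f^\star f)^m(\uA)\|\le\gamma_d^{1/2}\|(f^\star f)^m\|_2\le\gamma_d^{1/2}\|f(\ua)\|^{2m}.
\]
Since $\gamma_d^{1/d}\to1$, we get $\|f(\uA)\|\le(1+o(1))\|f(\ua)\|$ as $d\to\infty$, uniformly in $k$ and $\uA$.

For the lower bound, take diagonal matrices with independent entries of laws $\mu_j$, and conjugate them by independent Haar unitaries. By the strong asymptotic freeness theorem of Collins and Male \cite[Theorem 1.4]{CM}, the resulting tuples $\uA^{(k)}$ almost surely converge strongly to $\tau$. As $\CX_d$ is finite dimensional, $\lambda_{\tau,d}(\uA^{(k)})\to M_d(\tau)^2$. This limit is less than $\gamma_d$ by Corollary \ref{BM}. So $\uA^{(k)}\in\Xi_d^{(k)}$ for large $k$, which proves the first two assertions.

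Finally, take any $\uA_d\in\Xi_d^{(k_d)}$ with $d\to\infty$. By the upper bound, the functionals $f\mapsto\tr_{k_d}f(\uA_d)$ have pointwise limit points, and each of them extends to a tracial state on $C^*(\ua)$. This algebra is the reduced free product of an abelian algebra carrying an atomless measure with a tracial algebra different from $\mathbb C$. By \cite[Theorem 2]{Dy}, $\tau$ is its only tracial state.
\end{proof}

Some restriction on atoms is needed in the last assertion. If $\sum_j\mu_j(\{x_j\})>n-1$, the operators $a_j$ have a common eigenspace of positive trace, with eigenvalues $x_j$. Then $\lambda_{\tau,d}$ is bounded at $(x_1I_k,\dots,x_nI_k)$, so this tuple lies in $\Xi_d^{(k)}$ for all large $d$.

\subsection{Perspectives}
Our exact formula is for $\Phi_\tau$. For $\Sigma_\tau$ with $k>1$ we have only the estimate \eqref{S}, and we have not computed the Monge-Amp\`ere measures introduced in \cite{BMV}. The optimality in Theorem \ref{sharp} is that of a bound valid for all $k$. We do not know whether $\sM_{j,k}$ can be replaced by $\sM_j$ in \eqref{P} when both $k$ and $n_j$ exceed one.

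\end{document}
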